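\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gr}{\mathrm{gr}}

\title{Generic slopes of Calabi-Yau manifolds associated to reflexive polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
{\bf Abstract. }Wan conjectured that a Calabi-Yau family with a mirror is generically ordinary modulo all large primes. For the manifolds of Batyrev's construction, whose mirrors may be orbifolds, the conjecture is proved in dimensions at most four and disproved in every higher dimension.

\section{Introduction}
Our aim is to decide in which dimensions Batyrev's Calabi-Yau manifolds are always generically ordinary at large primes.

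Let $p$ be a prime, let $q$ be a power of $p$, and let $X$ be a smooth projective variety over $\F_q$. The slopes of $H^k(X)$ are the numbers $\mathrm{ord}_q(\alpha)$, where $\alpha$ runs over the eigenvalues of Frobenius on $H^k(X)$.

\begin{definition}The variety $X$ is ordinary if the Newton polygon of $H^k(X)$ equals its Hodge polygon for every $k$. A family is generically ordinary at $p$ if its reduction modulo $p$ has a dense open set of ordinary members.\end{definition}

The slopes of an ordinary variety are integers. A basic example of a generically ordinary family is the following.

\begin{theorem}[Illusie \cite{Il90a}]The family of smooth hypersurfaces of given degree in $\PP^n$ is generically ordinary at every prime.\end{theorem}

Calabi-Yau families need not behave in this way. In some of Rohde's complete families of threefolds \cite{Ro}, an automorphism of order three prevents ordinarity when $p\equiv2\pmod 3$. Those families have no maximally unipotent monodromy and are not expected to have mirrors. Wan proposed that a mirror is all that is needed.

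\begin{conjecture}[Wan {\cite[\S10]{W08}}]\label{wan}Let $X$ be a Calabi-Yau manifold over $\Q$ which has a mirror over $\Q$. Then the generic family containing $X$ is generically ordinary at all sufficiently large primes.\end{conjecture}

The conjecture was made in order to obtain a symmetry of zeta functions. If $Z(X,T)=\prod_i(1-\alpha_iT)^{\pm1}$, Wan's slope zeta function is
$$S(X)=\prod_i(1-u^{\mathrm{ord}_q(\alpha_i)}T)^{\pm1}.$$
His arithmetic mirror conjecture \cite[Conjecture 10.16]{W08} predicts that, for large $p$, the generic members of a mirror pair of dimension $m$ satisfy
\begin{equation}\label{mirror}S(X)=S(Y)^{(-1)^m}.\end{equation}

Wan gives no general definition of a mirror. His principal source of examples is Batyrev's construction \cite{Ba}. He expects the conjectures on slopes to extend to orbifolds without a crepant resolution \cite[end of \S1]{W06}. We adopt this setting.

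Let $\Delta\subset\mathbb{R}^n$, $n\geq2$, be a reflexive polytope with dual $\Delta^*$. Let $\Sigma$ be a projective simplicial fan which refines the normal fan of $\Delta$ and whose rays are generated by lattice points of $\Delta^*$. For a nondegenerate Laurent polynomial $f$ with Newton polytope $\Delta$, let $X_f$ be the closure of $\{f=0\}$ in the toric variety of $\Sigma$.

\begin{definition}The pair $(\Delta,\Sigma)$ is smooth if every cone of $\Sigma$ which lies in the normal cone of a face of positive dimension is unimodular.\end{definition}

For a smooth pair, $X_f$ is a Calabi-Yau manifold of dimension $n-1$. Its mirror is obtained by exchanging $\Delta$ and $\Delta^*$. The mirror is a Calabi-Yau orbifold over $\Q$, and its stringy Hodge numbers are the mirror images of the Hodge numbers of $X_f$ \cite{BB}. For threefolds the following is known.

\begin{theorem}[Wan {\cite[Corollary 10.13]{W08}}]If $\Delta$ is reflexive of dimension $4$ and $p>12\,\mathrm{Vol}(\Delta)$, then the toric hypersurfaces with Newton polytope $\Delta$ are generically ordinary at $p$.\end{theorem}

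That theorem rests on Wan's decomposition theorems \cite{W93,W04}, which reduce the question to simplices with no lattice points but their vertices. Such simplices of dimension four need not be ordinary, and they can occur in the facets of $\Delta$ once $n=5$. We find that their contributions cancel in $X_f$ when $n=5$, and that they can survive when $n\geq6$.

\begin{theorem}\label{low}Let $(\Delta,\Sigma)$ be a smooth pair with $n\leq5$. Then the family $X_f$ is generically ordinary at all but finitely many primes.\end{theorem}

\begin{theorem}\label{high}For every $n\geq6$ there are a smooth pair $(\Delta,\Sigma)$ and a pencil $X_\lambda$ of the manifolds $X_f$, defined over $\Z[1/6]$, with the following properties.
\begin{enumerate}
\item In characteristic $0$, and in all but finitely many positive characteristics, the pencil is the universal deformation of its general member.
\item If $p\equiv5\pmod6$, then for every member over $\bar\F_p$ the slope $5/2$ occurs in $H^5(X_\lambda)$ at least six times.
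\end{enumerate}\end{theorem}

So Conjecture \ref{wan} holds for Batyrev's manifolds of dimension at most four, and fails in each dimension at least five. The smallest of our examples is a smooth compactification of
\begin{equation}\label{five}x_1+x_2+x_3+x_4+x_5+x_6+\frac{1}{x_1x_2x_3x_4^2x_5^3x_6^3}=\lambda.\end{equation}
Its mirror is the hypersurface $Y$ of degree $12$ in $\PP(1,1,1,1,2,3,3)$. The orbifold zeta function of $Y$ is specified in \S7.

\begin{theorem}\label{slope}For the pencil (\ref{five}) and its mirror, the identity (\ref{mirror}) fails at every prime $p\equiv5\pmod6$. This is so whether $S(Y)$ is formed from the zeta function of $Y$ or from its orbifold zeta function.\end{theorem}

The ordinary primes may in fact be rare.

\begin{theorem}\label{rare}For every $\varepsilon>0$ there is a smooth pair, with a pencil having property (1) above, such that the primes at which the pencil is generically ordinary have upper density less than $\varepsilon$.\end{theorem}

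We stress that the manifolds in the last three theorems are smooth, while their mirrors have terminal quotient singularities. These examples do not contradict the narrower form of Conjecture \ref{wan} in which the mirror too is required to be smooth.

\section{Toric hypersurfaces}
This section collects the known facts that are used later.

Write $\T^r$ for the split torus of dimension $r$. For a face $\Theta$ of $\Delta$, let $Z_\Theta\subset\T^{\dim\Theta}$ be the hypersurface defined by the part of $f$ supported on $\Theta$. Nondegeneracy means that every $Z_\Theta$, including $Z_\Delta$, is smooth. Then $X_f$ is transversal to the torus orbits. Let $\Sigma_\Theta$ be the set of cones whose relative interior lies in that of the normal cone of $\Theta$. We have
\begin{equation}\label{strata}X_f=\coprod_\Theta\coprod_{\sigma\in\Sigma_\Theta}Z_\Theta\times\T^{n-\dim\Theta-\dim\sigma}.\end{equation}
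Put
$$c_\Theta(z)=\sum_{\sigma\in\Sigma_\Theta}(z-1)^{n-\dim\Theta-\dim\sigma}.$$
Note that $c_\Theta=1$ if $\Theta$ is $\Delta$ or a facet.

\begin{theorem}[Danilov-Khovanskii \cite{DK}]\label{dk}Let $Z\subset\T^r$ be a nondegenerate complex hypersurface whose Newton polytope has dimension $r$. Then $H^k(\T^r)\to H^k(Z)$ is bijective for $k<r-1$. Dually, $H^k_c(Z)$ has only Hodge types $(a,a)$ for $k\neq r-1$. For $a>0$, the number $h^{a,0}(H_c^{r-1}(Z))$ is the number of lattice points interior to faces of dimension $a+1$.\end{theorem}

\begin{theorem}[Adolphson-Sperber \cite{AS}, Denef-Loeser \cite{DL}]\label{as}Let $Z\subset\T^n$ be a nondegenerate hypersurface over $\F_q$ whose Newton polytope has dimension $n$. There are finitely many algebraic integers $\beta$, all of weight at most $n-1$, such that
$$\#Z(\F_{q^k})=\frac{(q^k-1)^n-(-1)^n}{q^k}+(-1)^{n-1}\sum_\beta\beta^k,\qquad k\geq1.$$\end{theorem}

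Here a number has weight $j$ if its complex absolute values are $q^{j/2}$.

For a complex variety $V$, let $E(V)\in\Z[u,v]$ be the Hodge-Deligne polynomial of $H_c^*(V)$. For a variety $V$ over $\mathbb{C}(t)$, let $E_\infty(V)$ be the same polynomial formed with the limit mixed Hodge structures at $t=0$. Both invariants are additive and multiplicative.

\begin{theorem}[Katz-Stapledon \cite{KS}]\label{ks}Let $h$ be an integer-valued function on the lattice points of a lattice polytope $\Theta$, inducing a triangulation that has all these points as vertices. Then $\sum_m t^{h(m)}x^m$ is nondegenerate over $\mathbb{C}(t)$, and
$$E_\infty(Z_\Theta)=\sum_{\tau\not\subset\partial\Theta}E(Z_\tau)(1-uv)^{\dim\Theta-\dim\tau}.$$
Here $\tau$ runs over simplices of the triangulation, and $Z_\tau\subset\T^{\dim\tau}$ is defined by the sum of the monomials at the vertices of $\tau$.\end{theorem}

\begin{theorem}[see \cite{HPPS}]\label{tri}Lattice segments and lattice polygons have regular unimodular triangulations. If $P$ has one, then so do
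\begin{enumerate}
\item a pyramid of lattice height one over $P$;
\item the dilate $kP$, for a positive integer $k$;
\item the polytope $\{(x,y)\mid x\in P,\ 0\leq y\leq g(x)\}$, for an integral affine function $g$ which is nonnegative on $P$.
\end{enumerate}\end{theorem}

\section{Hasse invariants}
A mixed Hodge structure is of Hodge-Tate type if it has only Hodge types $(a,a)$. The purpose of this section is the following criterion.

\begin{theorem}\label{cusp}Consider a smooth projective family over an open subset of the $t$-line over $\Q$. If all its limit mixed Hodge structures at $t=0$ are of Hodge-Tate type, then it is generically ordinary at all but finitely many primes.\end{theorem}

The analogy between such limits and ordinary crystals is due to Deligne \cite{De}; see also Stienstra \cite{Sti}. Proving ordinarity by degeneration is the method of \cite{Il90a}. We include a proof, which shows that the Hasse invariants have nonzero constant terms at the cusp.

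{\it Proof. }After a finite base change we have a projective semistable family $g:\mathcal X\to C$ over a number field. Shrinking $C$, we may assume that it has a single singular fibre, over a point $0$, and that $s$ is an \'etale coordinate vanishing only at $0$. Put $\delta=s\,d/ds$.

Fix $k$, and let $H=R^kg_*\Omega^\bullet_{\mathcal X/C}(\log)$, with Hodge filtration $F$ and connection $\nabla$. By Steenbrink \cite{Ste}, the Hodge sheaves are locally free, the Hodge spectral sequence degenerates, and the fibre $H_0$ carries the limit mixed Hodge structure. Its weight filtration $W$ is the monodromy filtration, centred at $k$, of the residue $N$. That is,
\begin{equation}\label{mono}NW_j\subset W_{j-2},\qquad N^j:\gr^W_{k+j}\xrightarrow{\sim}\gr^W_{k-j}.\end{equation}
Over any field, these conditions determine a finite filtration uniquely.

By hypothesis the odd graded pieces of $W$ vanish, and
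\begin{equation}\label{opp}H_0=W_{2i}\oplus F^{i+1}\quad\text{for all }i.\end{equation}
So $\gr_F^iH_0$ and $\gr^W_{2i}H_0$ are both identified with $F^i\cap W_{2i}$, compatibly with $N$. Hence
\begin{equation}\label{lef}N^{2i-k}:\gr_F^iH_0\xrightarrow{\sim}\gr_F^{k-i}H_0,\qquad 2i\geq k.\end{equation}

Spread the family out over a ring of integers, and invert finitely many primes. We may then assume that it is semistable, that the Hodge and de Rham sheaves are locally free and commute with base change, that the Hodge spectral sequence degenerates, and that (\ref{mono}), (\ref{opp}) and (\ref{lef}) hold modulo every remaining prime. Reduce modulo a prime above $p>k$.

The logarithmic Cartier isomorphism gives the conjugate filtration
$$U_0\subset U_1\subset\cdots\subset U_k=H$$
by horizontal subbundles, with $\gr_i^UH\simeq\mathrm{Fr}^*\gr_F^iH$; see \cite{Il90b}. Since $\delta^p=\delta$, the $p$-curvature is $\psi=\nabla(\delta)^p-\nabla(\delta)$. By Katz's formula \cite[Theorem 3.2]{Ka}, $\psi U_i\subset U_{i-1}$, and the induced map $\gr_i^UH\to\gr_{i-1}^UH$ is, up to sign, the Frobenius pull-back of
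$$\nabla(\delta):\gr^i_FH\to\gr_F^{i-1}H.$$
The formula applies away from $0$. It extends over $0$ because the sheaves are locally free.

On $H_0$ we have $\psi=N^p-N=-N$. By (\ref{lef}), the filtration $W'_{2i}=W'_{2i+1}=U_i$ of $H_0$ therefore satisfies (\ref{mono}). So $U_i=W_{2i}$ on $H_0$. By (\ref{opp}), the Hasse invariants
$$\det(U_i\to H/F^{i+1})$$
do not vanish at $0$.

Thus the Hodge and conjugate filtrations are opposite, in every degree, on a dense open set of fibres. These fibres have torsion-free crystalline cohomology, since their de Rham Betti numbers are those of characteristic $0$. They are ordinary by \cite[IV, 4.13]{IR}. This establishes the criterion.

\section{Dimensions at most four}
We now prove Theorem \ref{low}. Let $(\Delta,\Sigma)$ be a smooth pair with $n\leq5$.

The origin is the only interior lattice point of $\Delta$. Take a generic small rational perturbation of $|m|^2$ on the lattice points of $\Delta$, clear denominators, and make the value at the origin very negative. The resulting function $h$ induces a triangulation which uses all lattice points and is the cone, with apex $0$, over a triangulation of $\partial\Delta$. Put
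$$f=\sum_mt^{h(m)}x^m,\qquad X=X_f.$$
Ordinarity is an open condition. So, by Theorem \ref{cusp}, it is enough to show that every $H^k(X)$ has a limit of Hodge-Tate type. This is a consequence of the next two lemmas: the first treats $k\neq n-1$, and the second then forces the case $k=n-1$.

\begin{lemma}\label{off}For $k\neq n-1$, the limit of $H^k(X)$ is of Hodge-Tate type.\end{lemma}

\begin{lemma}\label{euler}We have $E_\infty(X)\in\Z[uv]$.\end{lemma}

{\it Proof of Lemma \ref{euler}. }We compute modulo $\Z[uv]$. A simplex $\tau$ of the triangulation contains no lattice points but its vertices. If $\dim\tau\leq3$, the only Hodge types $(a,b)$ with $a>b$ that could occur in $H_c^*(Z_\tau)$ are $(1,0)$ and $(2,0)$. Theorem \ref{dk} excludes them. So
\begin{equation}\label{small}E(Z_\tau)\equiv0\quad\text{if }\dim\tau\leq3.\end{equation}

Let $\tau\subset\partial\Delta$, and let $\hat\tau$ be the convex hull of $\tau$ and $0$. As $\Delta$ is reflexive, some integral linear form equals $1$ on $\tau$. In suitable coordinates $Z_{\hat\tau}$ is therefore given by $1+y\,g(x)=0$, where $g$ defines $Z_\tau$. Hence $Z_{\hat\tau}\simeq\T^{\dim\tau}\setminus Z_\tau$, and
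$$E(Z_{\hat\tau})\equiv-E(Z_\tau).$$

By (\ref{strata}), $E_\infty(X)=\sum_\Theta c_\Theta(uv)E_\infty(Z_\Theta)$. Expand each term by Theorem \ref{ks}. Only the pairs $\tau,\hat\tau$ with $\tau\subset\partial\Delta$ and $\dim\tau=4$ can contribute, and these exist only when $n=5$. In that case $\tau$ occurs once, in the term of the facet containing it, with coefficient $1$. The simplex $\hat\tau$ occurs once, in the term of $\Delta$, also with coefficient $1$. The two contributions cancel, which gives the lemma.

{\it Proof of Lemma \ref{off}. }By duality we may assume that $0<k<n-1$, so that $k\leq3$. By Theorem \ref{dk}, $H^k(Z_\Delta)$ is pure of weight $2k$. So $H^k(X)\to H^k(Z_\Delta)$ is zero. The complement of $Z_\Delta$ in $X$ is a normal crossing divisor, the union of the smooth intersections $D_i$ of $X$ with the toric divisors. It follows that the Gysin map
$$\bigoplus_iH^{k-2}(D_i)(-1)\to H^k(X)$$
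is a surjective morphism of variations of Hodge structure. This settles $k\leq2$.

For $k=3$ we must consider $H^1(D_i)$. A nonempty $D_i$ has a dense open subset $Z_\Theta\times\T^j$, so $H^1(D_i)=W_1H^1(Z_\Theta)$. By Theorem \ref{dk} this is zero unless $\dim\Theta=2$. If $\dim\Theta=2$, it is the $H^1$ of the complete curve $\bar Z_\Theta$. Theorem \ref{ks} and (\ref{small}) give $E_\infty(\bar Z_\Theta)\in\Z[uv]$. So the limit of $H^1(\bar Z_\Theta)$ is of Hodge-Tate type. This proves the lemma, and with it Theorem \ref{low}.

\section{The pencils}
Let $w=(w_0,\ldots,w_n)$ be one of the following vectors:
\begin{itemize}
\item[(A)] $(1,1,1,1,2)$ followed by $2c$ entries $3$ and $e$ entries $6$, where $c\geq1$ and $e\in\{0,1\}$;
\item[(B)] $3\ell$ entries $1$ followed by $(\ell,\ell)$, where $\ell$ is an odd prime.
\end{itemize}
Let $d=\sum w_i$, and let $L$ be the least common multiple of the $w_i$. In case (A) we have $L=6$ and $d=6(1+c+e)$, and $n=4+2c+e$ takes every value $\geq6$. In case (B) we have $L=\ell$, $d=5\ell$ and $n=3\ell+1$. In both cases $L$ divides $d$.

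Let $v_1,\ldots,v_n$ be the standard basis of $\Z^n$, and put $v_0=-\sum_{i\geq1}w_iv_i$. Let $\Delta$ be the simplex with vertices $v_0,\ldots,v_n$. Translation by $(1,\ldots,1)$ carries $\Delta^*$ onto
$$P=\Big\{(m_1,\ldots,m_n)\ \Big|\ m_i\geq0,\ m_0:=d-\sum_{i\geq1}w_im_i\geq0\Big\}.$$
This is a lattice simplex, so $\Delta$ is reflexive.

\begin{lemma}\label{fan}There is a fan $\Sigma$ such that $(\Delta,\Sigma)$ is a smooth pair.\end{lemma}
{\it Proof. }We first build $P$ by the operations of Theorem \ref{tri}.

In case (A), start from the triangle $\{x,y\geq0,\ 2x+3y\leq6\}$. If $e=1$, pass to the pyramid $\{x,y,z\geq0,\ 2x+3y+6z\leq6\}$. Dilate by $d/6$. Next adjoin coordinates $y_2,\ldots,y_{2c}$, one at a time, subject to
$$y=y_1\geq y_2\geq\cdots\geq y_{2c}\geq0.$$
The differences $y_j-y_{j+1}$, together with $y_{2c}$, serve as the coordinates of weight $3$. Finally adjoin $m_1,m_2,m_3$, one at a time, each lying between $0$ and $d$ minus the weighted sum of the earlier coordinates. The result is $P$. In case (B), start from the segment $0\leq y\leq5$ and perform the last two steps in the same way.

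So $\Delta^*$ has a regular unimodular triangulation. Let $\Sigma$ consist of the cones over its boundary simplices. These cones are unimodular, since the facets of $\Delta^*$ are at lattice distance one from $0$. Extend the heights on $\partial\Delta^*$ linearly on each cone, and add a large multiple of the piecewise linear function that equals $1$ on $\partial\Delta^*$. We obtain a strictly convex support function. So $\Sigma$ is projective, as required.

Fix such a fan. Let $X_\lambda$ be the manifold attached to
$$f_\lambda=\sum_{i=0}^nx^{v_i}-\lambda,\qquad\text{where }\lambda^d\prod_iw_i^{w_i}\neq d^d.$$
This polynomial is nondegenerate over every field in which $L$ is invertible. Indeed, any $n$ of the $v_i$ are linearly independent over such a field, which takes care of the proper faces. At a critical point of $f_\lambda$ in $\T^n$ we have $x^{v_i}=w_iy$ with $y^d\prod w_i^{w_i}=1$, and there $f_\lambda=dy-\lambda\neq0$.

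Since $w_0=1$, real numbers $a_0,\ldots,a_n$ satisfy
\begin{equation}\label{box}\sum_ia_iv_i\in\Z^n\iff a_i\equiv a_0w_i\pmod\Z\ \text{ for all }i.\end{equation}

\begin{lemma}\label{points}The lattice points of $\Delta$ are $0,v_0,\ldots,v_n$.\end{lemma}
{\it Proof. }Any other lattice point lies on $\partial\Delta$. So it equals $\sum a_iv_i$ with $0\leq a_i<1$, $\sum a_i=1$, and some $a_i=0$. By (\ref{box}), $a_i=\{jw_i/L\}$ for some $0<j<L$. In case (A), the sums $\sum a_i$ for $j=1,\ldots,5$ are
$$1+c,\quad2,\quad2+c,\quad3,\quad4+c.$$
In case (B) the sum is $3j$. None of these equals $1$, a contradiction.

Thus the mirror of $X_\lambda$ is the hypersurface of degree $d$ in $\PP(w)$, and $\PP(w)$ has terminal singularities.

\begin{theorem}\label{complete}The pencil $X_\lambda$ has property (1) of Theorem \ref{high}.\end{theorem}
{\it Proof. }In characteristic $0$, Batyrev's formula \cite{Ba} reads
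$$h^1(X_f,T_{X_f})=l(\Delta)-n-1-\sum_{\mathrm{codim}\,\Theta=1}l^*(\Theta)+\sum_{\mathrm{codim}\,\Theta=2}l^*(\Theta)l^*(\Theta^*).$$
Here $l$ counts lattice points, $l^*$ counts interior lattice points, and $\Theta^*$ is the dual face. The last sum is the codimension of the space of first order deformations obtained by varying $f$; see also \cite[Chapters 4 and 6]{CK}.

By Lemma \ref{points} both sums vanish. So $H^1(X_f,T_{X_f})$ has dimension one and is spanned by variations of $f$. Up to a scalar and the action of the torus, every $f$ with Newton polytope $\Delta$ is some $f_\lambda$. Hence the Kodaira-Spencer map of the pencil is bijective at a general $\lambda$. By spreading out, the same holds in all but finitely many characteristics. This is the assertion.

\section{Zeta functions}
Let $q\equiv1\pmod L$ and $\lambda\in\F_q$. We shall separate from the zeta function of $X_\lambda$ a part which does not depend on $\lambda$.

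Let $G$ be the set of nonzero $\gamma\in\Q/\Z$ such that $\gamma w_i=0$ for some $i$. For $\gamma\in G$, put
$$I_\gamma=\{i\mid \gamma w_i=0\},\qquad J_\gamma=\{i\mid \gamma w_i\neq0\},\qquad b_\gamma=\#I_\gamma.$$
Let $l_\gamma$ be the number of solutions of $\sum_{i\in I_\gamma}w_im_i=d$ in positive integers.

Fix a generator $\omega$ of the character group of $\F_q^\times$, and put $\chi_\gamma=\omega^{(q-1)\gamma}$. Let $g(\chi)$ be the Gauss sum with respect to a fixed nontrivial additive character, so that $g(1)=-1$. Define
$$\alpha_\gamma=\frac1q\prod_{i\in J_\gamma}\big(-g(\chi_\gamma^{w_i})\big).$$
This number has weight $\#J_\gamma-2$.

\begin{theorem}\label{count}There are polynomials $R,C_\gamma\in\Z[z]$, and algebraic integers $\beta$ of weight at most $n-1$, such that for all $k\geq1$
$$\#X_\lambda(\F_{q^k})=R(q^k)+(-1)^{n-1}\sum_\beta\beta^k+\sum_{\gamma\in G}(-1)^{\#J_\gamma}C_\gamma(q^k)\alpha_\gamma^k.$$
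Moreover, $C_\gamma(z)=l_\gamma z^{b_\gamma-1}+\text{terms of lower degree}$.\end{theorem}

For a nonempty proper subset $S$ of $\{0,\ldots,n\}$, let $Z_S$ and $c_S$ be attached to the face with vertices $v_i$, $i\in S$. We first count the points of $Z_S$.

\begin{lemma}\label{face}With $r=\#S-1$, we have
$$\#Z_S(\F_{q^k})=\frac{(q^k-1)^r-(-1)^r}{q^k}+(-1)^{\#S}\sum_{\gamma\in G,\ J_\gamma\subset S}\alpha_\gamma^k.$$\end{lemma}
{\it Proof. }By the Hasse-Davenport relation it suffices to treat $k=1$. Detect the equation of $Z_S$ with the additive character, and expand that character in multiplicative ones. Orthogonality gives
$$q\,\#Z_S(\F_q)=(q-1)^r+\sum_a\prod_{i\in S}g(\omega^{(q-1)a_i}).$$
Here $a$ runs over the vectors in $(\frac1{q-1}\Z/\Z)^S$ with $\sum a_iv_i\in\Z^n$ and $\sum a_i\in\Z$.

Extend $a$ by zero outside $S$. By (\ref{box}), the first condition says that $a=\gamma w$, where either $\gamma=0$, or $\gamma\in G$ and $J_\gamma\subset S$. The second condition is then automatic, because $L\gamma=0$ and $L$ divides $d$. All these vectors occur, because $L$ divides $q-1$. The term with $\gamma=0$ is $(-1)^{r+1}$, and the term with $\gamma\neq0$ is $(-1)^{\#S}q\alpha_\gamma$. This gives the formula.

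{\it Proof of Theorem \ref{count}. }By (\ref{strata}),
$$\#X_\lambda(\F_{q^k})=\#Z_\Delta(\F_{q^k})+\sum_Sc_S(q^k)\,\#Z_S(\F_{q^k}).$$
Theorem \ref{as} and Lemma \ref{face} give the stated formula, with
$$C_\gamma=\sum_{J_\gamma\subset S\subsetneq\{0,\ldots,n\}}(-1)^{\#S-\#J_\gamma}c_S.$$
The normal cone attached to $S$ has dimension $n+1-\#S$. So $c_S$ has degree at most $n-\#S$, and the coefficient of $z^{n-\#S}$ is the number of rays of $\Sigma$ interior to that cone. A unimodular triangulation uses every lattice point. This coefficient is therefore the number of interior lattice points of the face of $P$ on which $m_i=0$ for all $i\in S$.

For $S=J_\gamma$ we have $n-\#S=b_\gamma-1$, and the coefficient is $l_\gamma$. Larger sets $S$ give lower degrees. The description of $C_\gamma$ follows.

\section{Non-integral slopes}
It remains to prove Theorems \ref{high}, \ref{slope} and \ref{rare}. The use of Gauss sums attached to a simplex as an obstruction to ordinarity goes back to Wan's counterexamples to a conjecture of Adolphson and Sperber \cite{W93}. We need only the following classical fact.

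\begin{lemma}\label{pure}If $\chi\neq1$, and some power of $p$ is $-1$ modulo the order of $\chi$, then $\mathrm{ord}_q(g(\chi))=1/2$.\end{lemma}
{\it Proof. }From $g(\chi^p)=g(\chi)$ we get $g(\chi)^2=g(\chi)g(\chi^{-1})=\pm q$.

By Deligne's theorem, the eigenvalues on $H^j(X_\lambda)$ are exactly the numbers of weight $j$ which remain in Theorem \ref{count} after equal terms have been collected. They appear with the sign $(-1)^j$.

{\it Proof of Theorem \ref{high}. }Take $w$ of type (A). Property (1) is Theorem \ref{complete}. Put $b=2c+e\geq2$, so that $n=b+4$. We collect the terms of weight $2b+1$ in Theorem \ref{count}. Note that $2b+1\geq n-1$.

The polynomial $R$ gives only even weights. So does $\gamma=1/2$, for which $\#J_\gamma=4+2c$. The elements $\gamma=\pm1/6$ lie in $G$ only if $e=1$. They have $b_\gamma=1$ and give only the weight $n-2$. A number $\beta$ can have weight $2b+1$ only if $2b+1=n-1$, and it then appears with the sign $-1$.

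For $\gamma=\pm1/3$ we have $\#J_\gamma=5$ and $b_\gamma=b$. Each of the two numbers $q^{b-1}\alpha_\gamma$ has weight $2b+1$ and appears with coefficient $-l_\gamma$. Here $l_\gamma$ is the number of nonnegative solutions of $\sum_{i\in I_\gamma}w_im_i=6$. At least two of these $w_i$ equal $3$, so $l_\gamma\geq3$.

All terms of weight $2b+1$ thus have the same sign, and none cancel. Hence the numbers $q^{b-1}\alpha_{\pm1/3}$ account for at least six eigenvalues on $H^{2b+1}(X_\lambda)$. If $p\equiv5\pmod6$, Lemma \ref{pure} shows that their slope is
$$(b-1)+\frac52-1=b+\frac12.$$
The dimension of $X_\lambda$ is $b+3$. By Poincar\'e duality, the slope $5/2$ occurs at least six times in $H^5(X_\lambda)$. This is property (2).

{\it Proof of Theorem \ref{slope}. }Now $w=(1,1,1,1,2,3,3)$, $n=6$ and $G=\{1/2,\pm1/3\}$. Let $p\equiv5\pmod6$. The only numbers that can appear with a positive coefficient in Theorem \ref{count} are powers of $q$, the number $\alpha_{1/2}$ of slope $2$, and the numbers $\alpha_{\pm1/3}$ of slope $3/2$. So the zeta function of $X_\lambda$ has no reciprocal pole of slope $5/2$. By Theorem \ref{high}, the exponent of $1-u^{5/2}T$ in $S(X_\lambda)$ is at least $6$.

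A general mirror $Y$ has exactly four singular points, each of type $\frac13(1,1,1,1,2)$. The two nontrivial elements of the local group have ages $2$ and $3$. Enlarge $\F_q$ so that these points are rational; this does not affect slope zeta functions. We take the orbifold zeta function to be that of the usual stringy point count, in which a twisted sector is weighted by the power of the field size given by its age. That count is
$$\#Y(\F_{q^k})+4q^{2k}+4q^{3k}.$$
So the two zeta functions of $Y$ differ only in the slopes $2$ and $3$.

Both $Y$ and $\PP(w)$ are rationally smooth, and $\PP(w)\setminus Y$ is affine. By the Lefschetz theorem and duality, the eigenvalues on $H^j(Y)$ are powers of $q$ for $j\neq5$. Hence the exponent of $1-u^{5/2}T$ in $S(Y)$ is nonnegative for either zeta function. It follows that $S(X_\lambda)S(Y)\neq1$. As the dimension is five, (\ref{mirror}) fails.

{\it Proof of Theorem \ref{rare}. }Take $w$ of type (B). By Theorem \ref{complete} the pencil has property (1). Every $\gamma\in G$ has order $\ell$, with $\#J_\gamma=3\ell$, $b_\gamma=2$ and $l_\gamma=4$.

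The terms of weight $3\ell=n-1$ in Theorem \ref{count} are the numbers $q\alpha_\gamma$ and some of the numbers $\beta$. All have negative coefficients. So each $q\alpha_\gamma$ is an eigenvalue on $H^{3\ell}(X_\lambda)$.

If $p$ has even order modulo $\ell$, Lemma \ref{pure} shows that this eigenvalue has slope $3\ell/2$. This is not an integer, so no member of the pencil is ordinary. Let $2^a$ be the exact power of $2$ dividing $\ell-1$. By Dirichlet's theorem, the primes of odd order modulo $\ell$ have density $2^{-a}$, and $\ell$ can be chosen with $2^{-a}<\varepsilon$. This finishes the proof.

\end{document}
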